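# Superpolynomially many critical values from one variance inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dütting, Feldman and Gal Tzur proved that a combinatorial contract problem with matching-based rewards and additive costs can have $2^{\Omega(\log^2 n)}$ critical values. Their proof imports the Carstensen–Mulmuley–Shah lower bound for parametric shortest paths, which rests on an intricate induction. We give a short, self-contained proof with closed-form weights. Its key step is that a nonconstant function has positive variance. The same argument reproves the shortest-path bound and reduces the bit length of its weights from $O(\log^3 n)$ to $O(\log^2 n)$.

## 1. Introduction

### The model

We use the contract model of [2] with the matching-based rewards of [3]. The actions are the edges of a bipartite graph. Each edge $e$ has a reward $f_e\ge0$ and a cost $c_e\ge0$. For a set $S$ of edges, put

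$$
f(S)=\max_{\text{matchings }M\subseteq S}\ \sum_{e\in M}f_e,
\qquad
c(S)=\sum_{e\in S}c_e .
$$

A valid instance has $f(S)\in[0,1]$ for all $S$. Under a contract $\alpha\in[0,1]$, a *best response* is a set attaining

$$
U(\alpha)=\max_S\ \bigl(\alpha f(S)-c(S)\bigr).
$$

The agent chooses a best response of largest reward, breaking any remaining ties in a fixed order. The *critical values* are the contracts at which this choice changes.

The function $U$ is convex and piecewise linear, and the reward of the chosen set is its right derivative. So the critical values in $(0,1)$ are the breakpoints of $U$, and the agent chooses different sets at different critical values. We write $w_\alpha(e)=\alpha f_e-c_e$.

### The result

**Theorem 1.** *For all integers $n,k\ge1$ there is a matching-based instance on $N=2^{k+1}(n+1)+2$ vertices with the following properties.*

1. *Every edge has $f_e,c_e>0$, and $f(S)\in[0,1]$ for every $S$.*
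2. *For every $\alpha\in[\frac12,1]$, all weights $w_\alpha(e)$ are positive. The best responses are the maximum-weight matchings, and all of them are perfect.*
3. *There are at least $\binom{n+k}{k}-1$ critical values in $(\frac12,1)$, and the agent chooses a different matching at each.*

Take $n\ge2$ and $k=\lfloor\log_2 n\rfloor$. The graph then has $O(n^2)$ vertices, and the number of critical values is at least

$$
(n/k)^k-1=2^{(1-o(1))\log_2^2 n}.
$$

This gives in full the main technical result of Dütting, Feldman and Gal Tzur [3, Theorem 3]. That theorem asserts a valid instance on $O(n^4)$ vertices with $2^{\Omega(\log^2 n)}$ critical values, each with a distinct optimal perfect matching, lying in an interval $[\alpha_2,Q_n]$ on which all edge weights are nonnegative. In that notation, let $\alpha_2$ be our first critical value above $\frac12$ and let $Q_n=1$.

### Previous proofs

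The proof in [3] is a reduction from the $n^{\Omega(\log n)}$ lower bound on the number of breakpoints of a parametric shortest path. That bound is due to Carstensen [1]. Mulmuley and Shah [6] simplified her proof and obtained weights of $O(\log^3 n)$ bits. Gajjar and Radhakrishnan [4] gave a revised proof and extended it to planar graphs, with the same bit length. See [7, §4.1.1] for a survey.

These proofs, the simplest I know of, build the weights recursively. In the version of [4], each level joins three graphs from the previous level and a linking layer. The induction must then control the shortest paths to many terminals over nested parameter intervals.

### What is new

The new ingredient is Lemma 2, a closed-form inequality that replaces this whole induction. The proof needs no recursively defined weights and no nested intervals, and it quotes no external theorem. It also gives weights of $O(\log^2 n)$ bits, which is the optimal order (Section 4).

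Three ingredients are borrowed.

- Encoding the digits of the parameter by shifts of a path in a layered graph comes from [1, 4, 6].
- Placing many solutions on a parabola is a known way to obtain large planar projections of polytopes; see, for example, [5].
- Splitting vertices to turn paths into perfect matchings is standard, and is also used in [3].

## 2. An inequality on the cube

Let $H=\{0,1\}^k$. A *labeling* is a function $x:H\to\{0,1,\dots,n\}$.

Let $\Gamma=\Gamma_k$ be the reflected Gray code, a Hamiltonian path of $H$. Here $\Gamma_1=(0,1)$, and $\Gamma_k$ lists $\Gamma_{k-1}$ with $0$ appended and then $\Gamma_{k-1}$ in reverse with $1$ appended. Each step flips one coordinate, called its *direction*. Only the middle step has direction $k$, and applying this to the two halves repeatedly gives the one property we need:

> **(G)** For each $i$, the path $\Gamma$ has exactly one step in direction $i$ for each value of $(v_{i+1},\dots,v_k)$.

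Call a function of labelings *local* if it has the form

$$
F(x)=\sum_{\text{steps }uv\text{ of }\Gamma}F_{uv}\bigl(x(u),x(v)\bigr).
$$

Any function of a single label $x(v)$ is local, and linear combinations of local functions are local. Local functions will become sums of edge weights.

We want local functions $A$ and $B$ such that all points $(A(x),B(x))$ lie on or above a parabola, and many lie on it. We cannot simply take $B=A^2$, because squaring multiplies labels that are far apart on $\Gamma$. However, if $x$ is affine, the product of two of its slopes is a second difference of $x^2/2$, and that is local.

For $g:H\to\mathbb R$, let $\mathbb E\,g$ be its average over $H$, and let

$$
\partial_i g=g|_{v_i=1}-g|_{v_i=0},
$$

viewed as a function on $H$ that does not depend on $v_i$. The operators $\partial_i$ commute. Call $x$ *affine* if every $\partial_i x$ is constant. Writing $x^2$ for the pointwise square, define

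$$
\begin{aligned}
\mu_i&=\mathbb E\,\partial_i x,\\
\beta_{ij}&=\tfrac12\,\mathbb E\,\partial_i\partial_j(x^2)\qquad(i\ne j),\\
\beta_{ii}&=\text{the average of }\bigl(x(u)-x(v)\bigr)^2\text{ over the steps }uv\text{ of }\Gamma\text{ in direction }i.
\end{aligned}
$$

All of these are local. Indeed, $\mu_i$ is a linear combination of the labels, $\beta_{ij}$ for $i\neq j$ is a linear combination of their squares, and $\beta_{ii}$ is local by definition. Hence, for any $\varepsilon>0$, so are

$$
A(x)=\sum_{i=1}^k\varepsilon^i\mu_i,
\qquad
B(x)=\sum_{i,j=1}^k\varepsilon^{i+j}\beta_{ij}.
$$

**Lemma 2.** *If $\varepsilon>0$ is small enough, then $B(x)\ge A(x)^2$ for every labeling $x$, with equality exactly when $x$ is affine.*

*Proof.* We have

$$
B(x)-A(x)^2=\sum_{i,j}\varepsilon^{i+j}\,(\beta_{ij}-\mu_i\mu_j).\tag{1}
$$

Suppose that $\partial_i x$ is constant, and hence equal to $\mu_i$. Then $\beta_{ii}=\mu_i^2$. Factoring a difference of squares gives $\partial_i(x^2)=\mu_i\,(x|_{v_i=1}+x|_{v_i=0})$. So for $j\ne i$,

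$$
\beta_{ij}=\beta_{ji}=\mu_i\,\mathbb E\,\partial_j\,\frac{x|_{v_i=1}+x|_{v_i=0}}{2}=\mu_i\mu_j .
$$

Thus every term of (1) involving the index $i$ vanishes. In particular, (1) is zero when $x$ is affine.

Otherwise, let $r$ be the least index for which $\partial_r x$ is not constant. For $i<r$ we have $\partial_i\partial_r x=\partial_r\partial_i x=0$, so $\partial_r x$ depends only on $(v_{r+1},\dots,v_k)$. By (G), it follows that $\beta_{rr}=\mathbb E[(\partial_r x)^2]$. Therefore

$$
\beta_{rr}-\mu_r^2=\operatorname{Var}(\partial_r x)>0 .
$$

Only terms with $i,j\ge r$ survive in (1), so

$$
B(x)-A(x)^2=\varepsilon^{2r}\operatorname{Var}(\partial_r x)+O(\varepsilon^{2r+1}).\tag{2}
$$

This is positive for small $\varepsilon$, and there are only finitely many labelings. ∎

For each vector $d$ of $k$ nonnegative integers with sum at most $n$, the function $x_d(v)=\sum_i d_iv_i$ is an affine labeling. There are $\binom{n+k}{k}$ such vectors. The numbers

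$$
\lambda_d:=A(x_d)=\sum_i d_i\varepsilon^i
$$

are distinct polynomials in $\varepsilon$, so they are distinct for all small $\varepsilon>0$.

## 3. Proof of Theorem 1

**The graph.** Form an acyclic digraph $D$ with a source $s$, a sink $t$, and one layer $\{v\}\times\{0,\dots,n\}$ for each $v\in H$, in the order of $\Gamma$. Include all arcs from $s$ to the first layer, from each layer to the next, and from the last layer to $t$. The $s$–$t$ paths correspond bijectively to labelings.

Give the arc $e$ from $(u,h)$ to $(v,h')$ the numbers $a_e=A_{uv}(h,h')$ and $b_e=B_{uv}(h,h')$, taken from the local forms of $A$ and $B$. Put $a_e=b_e=0$ on the arcs at $s$ and $t$.

Now form a bipartite graph. It has a left vertex $z^+$ for each node $z\ne t$ and a right vertex $z^-$ for each node $z\ne s$, making $N$ vertices in all. Each arc $yz$ becomes an edge $y^+z^-$ with the same numbers. For each $z\notin\{s,t\}$, add an edge $z^+z^-$ with $a_e=b_e=0$.

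A perfect matching uses one arc out of $s$ and one arc into $t$. At every other node $z$, it uses either $z^+z^-$, or one incoming and one outgoing arc. Since $D$ is acyclic, these arcs form a single $s$–$t$ path. Conversely, each such path extends uniquely to a perfect matching. So the perfect matchings are indexed by labelings $x$, and the matching $M_x$ satisfies

$$
\sum_{e\in M_x}a_e=A(x),\qquad\sum_{e\in M_x}b_e=B(x).
$$

**Rewards and costs.** All $a_e$ and $b_e$ tend to $0$ with $\varepsilon$. Fix $\varepsilon$ so small that Lemma 2 holds, the $\lambda_d$ are distinct, and

$$
\sum_e\bigl(6|a_e|+|b_e|\bigr)<1.\tag{3}
$$

Define

$$
f_e=\frac{4+8a_e}{3N},\qquad c_e=\frac{1+6a_e+b_e}{3N}.
$$

By (3), $c_e>0$ and $0<f_e<2/N$. A matching has at most $N/2$ edges, so part 1 holds.

**Best responses.** Costs are positive, so a set that is not a matching is strictly worse than the most rewarding matching it contains. The utility of a matching is its $w_\alpha$-weight. Hence the best responses are the maximum-weight matchings.

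For $\alpha\in[\frac12,1]$, put $\lambda=4\alpha-3\in[-1,1]$. Then

$$
3N\,w_\alpha(e)=(\lambda+2)+(2\lambda a_e-b_e).
$$

The first term is at least $1$. By (3), the absolute values of the second terms sum to less than $1$ over the whole graph. So every edge has positive weight, and a matching with more edges always outweighs one with fewer. This proves part 2.

**Counting.** Completing the square gives

$$
3N\,w_\alpha(M_x)=\frac{(\lambda+2)N}{2}+\lambda^2-\bigl[A(x)-\lambda\bigr]^2-\bigl[B(x)-A(x)^2\bigr].\tag{4}
$$

Consider the contract $\alpha=(3+\lambda_d)/4$, for which $\lambda=\lambda_d$. It lies in $(\frac12,1)$, because $|\lambda_d|<1$ by (3).

By Lemma 2, both subtracted terms in (4) are nonnegative, and both vanish at $x=x_d$. So every best response $M_x$ has $A(x)=\lambda_d$, and hence has reward $(2N+8\lambda_d)/(3N)$. This reward is the slope of $U$ at $\alpha$.

Thus $U$ has at least $\binom{n+k}{k}$ different slopes on $(\frac12,1)$, and at least $\binom{n+k}{k}-1$ breakpoints there. These are critical values. The matchings chosen at them differ because their rewards differ. This proves part 3. ∎

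## 4. Two by-products

This section is not needed for Theorem 1.

**Proposition 3.** *One may take $\varepsilon=N^{-5}$. All rewards and costs are then fractions with a common denominator of $O(k\log N)$ bits.*

*Proof.* We check the three requirements on $\varepsilon$, using $2k^2n^2\le N^2$ and $N\ge10$.

*Lemma 2.* Let $g$ be a nonconstant integer-valued function on $H$, and let $u,v$ be independent uniform points. Then

$$
\operatorname{Var}g=\tfrac12\,\mathbb E\bigl[(g(u)-g(v))^2\bigr]\ge2^{-k-1}\ge 1/N .
$$

Also $|\beta_{ij}|\le n^2$ and $|\mu_i\mu_j|\le n^2$. So the error term in (2) has absolute value at most $2k^2n^2\varepsilon^{2r+1}<\varepsilon^{2r}/N$.

*Distinctness.* The $d_i$ are the digits of $\lambda_d$ in base $N^5>n$.

*Condition (3).* With $\sigma_i(v)=2v_i-1$, we have

$$
\mu_i=2^{1-k}\sum_v\sigma_i(v)\,x(v),
\qquad
\beta_{ij}=2^{1-k}\sum_v\sigma_i(v)\sigma_j(v)\,x(v)^2\quad(i\ne j),
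$$

while $\beta_{ii}$ is an average over $2^{k-i}$ steps. Assign each single-label term to one step containing its point. Each $\mu_i$ and each $\beta_{ij}$ then contributes to any arc an integer multiple of $2^{-k}$ of absolute value at most $2n^2$. Hence $|a_e|,|b_e|\le N^2\varepsilon$. There are at most $N^2$ edges, so the sum in (3) is at most $7N^4\varepsilon<1$.

Finally, $3\cdot2^kN^{10k+1}$ is a common denominator of all $f_e$ and $c_e$. ∎

For $k=\lfloor\log_2n\rfloor$ this is $O(\log^2n)$ bits, and that order is optimal. If all $f_e$ are multiples of $1/W$, then the slopes of $U$ lie in $\{0,1/W,\dots,1\}$, so $U$ has at most $W$ breakpoints.

**Corollary 4.** *There are acyclic digraphs on $O(n^2)$ nodes, with arc lengths affine in a parameter $\lambda$ and integer coefficients of $O(\log^2n)$ bits, in which the $s$–$t$ distance has at least $2^{(1-o(1))\log_2^2n}$ linear pieces.*

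*Proof.* Take $D$ with $k=\lfloor\log_2n\rfloor$ and $\varepsilon=N^{-5}$, and give arc $e$ the length $1+b_e-2\lambda a_e$. By (3), these lengths are positive for $|\lambda|\le1$. The path of the labeling $x$ has length $2^k+1+B(x)-2\lambda A(x)$. As in (4), every shortest path at $\lambda=\lambda_d$ has $A(x)=\lambda_d$. The distance therefore has at least $\binom{n+k}{k}$ different slopes. Clearing denominators finishes the proof. ∎
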